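# Semiclassical Corrections to a Bose-Einstein Condensate through Fourth Order in the Thomas-Fermi Expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading quantum corrections to the hydrodynamic equations of a Bose-Einstein condensate are known through second order in the Thomas-Fermi expansion for static states, and at zeroth order for time-dependent states. We advance both results by two orders. For static states, the fourth-order correction consists of local terms, which we obtain in closed form, and the Casimir energy of the sound modes. No local equation exists at this order. For time-dependent states, the second-order correction is local and depends on the shear and expansion rates of the flow. A symmetry of the fluctuations explains the cancellation of the current-dependent terms found by Andersen and Braaten. We also extend the fourth-order result for a condensate at rest to nonzero temperature.

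## 1. Introduction

Quantum fluctuations in a nonhomogeneous condensate are usually included by evaluating the Lee-Huang-Yang energy [1] at the local density. This is the first term of the Thomas-Fermi expansion in $\xi/R$, where $\xi$ is the coherence length and $R$ is the scale on which the density varies.

Braaten and Nieto calculated the second-order term for the ground state [2]. Andersen and Braaten extended it to static states with a current [3]. They found that the infrared divergences cancel when the number density is used as the variable. They also found that the current drops out of the correction, and they left this unexplained. They proposed time-dependent states and nonzero temperature as further problems.

The time-dependent equations were then obtained at zeroth order [4], and second-order static corrections were studied in lower dimensions [5]. Other treatments of nonhomogeneous condensates retain the fluctuation modes explicitly [6]. For the homogeneous gas, the one-loop spectrum and its long-wavelength logarithms have a long history [7]. Symmetry restricts the form of the gradient terms in any superfluid [8], but it does not fix their coefficients. To our knowledge, Ref. [3] remains the most accurate closed equation for a static nonhomogeneous condensate in three dimensions.

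We set $\hbar=2m=1$ and $g=16\pi a$, where $a$ is the scattering length. From the number density $\rho$ we form

$$W=\Lambda^2=g\rho,\qquad U=\frac{\nabla^2\Lambda}{\Lambda},\qquad G=\frac{(\nabla\Lambda)^2}{\Lambda^2}.\tag{1}$$

Here $\Lambda=1/\xi$ is also the local speed of sound. From the velocity $\mathbf v=2\nabla\theta$ we form

$$\vartheta=\nabla\cdot\mathbf v,\qquad \sigma_{ij}=\tfrac12(\partial_iv_j+\partial_jv_i)-\tfrac13\vartheta\,\delta_{ij}.\tag{2}$$

We work to first order in $\sqrt{\rho a^3}$, which is the semiclassical approximation. An energy density of size $\Lambda^5(\xi/R)^n$ is said to be of order $n$. The density is assumed to be smooth and nonvanishing in a periodic box, and persistent currents are allowed.

We find that the hydrodynamic equations follow from the action

$$S=\int dt\left\{\int d^3r\left[\rho\Big(\mu-V-\dot\theta-\frac{\mathbf v^2}{4}\Big)-(\nabla\sqrt\rho)^2-\frac g4\rho^2+\mathcal K\right]-E[\rho]\right\},\tag{3}$$

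where $V$ is the external potential and

$$\mathcal K=\frac{\Lambda}{\pi^2}\left(\frac{\sigma_{ij}\sigma_{ij}}{720}+\frac{\vartheta^2}{3456}\right),\tag{4}$$

$$E[\rho]=\frac1{\pi^2}\int d^3r\left[\frac{\Lambda^5}{30}-\frac{17}{288}\Lambda^3G+\frac{\Lambda f}{16}\right]+E_{\rm ph}[\rho].\tag{5}$$

The local fourth-order term is

$$\begin{aligned}
f&=\mathcal B-\mathcal A\left(1+\ln\frac{2W}{\omega_*}\right),\\
\mathcal A&=\frac{43}{120}U^2+\frac{11}{60}UG+\frac{23}{480}G^2,\\
\mathcal B&=\frac{99}{100}U^2+\frac{86}{225}UG+\frac{37}{400}G^2.
\end{aligned}\tag{6}$$

The nonlocal term is built from the nonzero eigenvalues $\Omega_n^2$ of the sound-wave operator $P=-\nabla\cdot W\nabla$:

$$E_{\rm ph}=\lim_{\delta\to0}\left[\frac12\sum_n\Omega_n\Big(\frac{\Omega_n}{\omega_*}\Big)^{\delta}-\frac{1}{16\pi^2\delta}\int d^3r\,\Lambda\mathcal A\right].\tag{7}$$

The sum is continued analytically in $\delta$, as is usual for a Casimir energy [9]. The arbitrary frequency $\omega_*$ cancels in (5).

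These formulas have two ranges of validity.

* **Static states.** If $\mathbf v$ counts as one gradient, as in Ref. [3], then (3) is complete through fourth order. The first two terms of (5) give the equation of Ref. [3]. The terms $f$, $E_{\rm ph}$ and $\mathcal K$ are the next correction.
* **Time-dependent states.** If $\partial_t\sim\Lambda/R$, then (3) without $f$ and $E_{\rm ph}$ is complete through second order, even when $v$ is comparable to the speed of sound. We assume that the short-wavelength modes follow the condensate adiabatically and that the long-wavelength modes are not strongly excited.

In Section 2 we set up the semiclassical approximation, and in Section 3 we find its dependence on the flow. The local and nonlocal parts of (5) are calculated in Sections 4 and 5. Section 6 gives the hydrodynamic equations, Section 7 treats nonzero temperature, and Section 8 concludes. Diagrams, integrals and checks are collected in three appendices.

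## 2. Semiclassical approximation

The Lagrangian density of the atoms is

$$i\psi^\dagger\dot\psi-|(\nabla-i\mathbf A)\psi|^2+(\mu-V)|\psi|^2-\frac g4|\psi|^4 .$$

The vector potential $\mathbf A$ is a source for the current and is set to zero at the end. Let $\sqrt\rho\,e^{i\theta}$ be a classical solution, with $\mathbf v=2(\nabla\theta-\mathbf A)$. It satisfies the continuity equation and

$$\mu-V-\dot\theta-\tfrac14\mathbf v^2-\tfrac12W=-U .$$

We write $\psi=e^{i\theta}[\sqrt\rho+(\psi_1+i\psi_2)/\sqrt2]$ and use this equation to eliminate $V$. The action quadratic in the real fields $\psi_1$ and $\psi_2$ is

$$\int dt\,d^3r\left[\psi_2D\psi_1-\tfrac12\psi_1(H+W)\psi_1-\tfrac12\psi_2H\psi_2\right],\tag{8}$$

where

$$H=-\nabla^2+U,\qquad D=\partial_t+\mathbf v\cdot\nabla+\tfrac12\vartheta .\tag{9}$$

Integrating out $\psi_1$ and $\psi_2$ gives the one-loop action $S_1[\rho,\mathbf v]$.

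To one-loop accuracy, the generating functional of $V$ and $\mathbf A$ is $S_{\rm cl}+S_1$ evaluated at the classical solution. We may evaluate it instead at the stationary point of $S_{\rm cl}+S_1$, since the difference is of second order in $S_1$. Derivatives with respect to the sources then act only on their explicit appearances.

Now $V$ appears only in the term $-V\rho$, so the variable $\rho$ at this stationary point is the full number density. The source $\mathbf A$ appears only in $\mathbf v$, so the full current is

$$\mathbf j=\rho\mathbf v-2\frac{\delta S_1}{\delta\mathbf v}.\tag{10}$$

The mean field $\langle\psi\rangle$, which is infrared sensitive already at second order [3], is never needed.

As in Ref. [3], power divergences are dropped by analytic continuation, which implements the renormalization of $\mu$ and $g$. This leaves no finite ambiguity. Any dependence on the ultraviolet regulator is polynomial in $W$, $U$, $\mathbf v$ and their derivatives. A rotationally invariant polynomial of this kind has even momentum dimension, whereas the Lagrangian density has dimension 5.

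## 3. Dependence on the flow

Modes with wavenumber $k\gg1/R$ respond to the local background, and their contribution to $S_1$ can be expanded in derivatives. The number of modes with $k\lesssim1/R$ is of order one per volume $R^3$, and each has energy of order $\Lambda/R$. Nonlocal terms therefore begin at fourth order.

### A. Accelerated frames

The action (8) is invariant under

$$\mathbf r\to\mathbf r+\mathbf X(t),\qquad\mathbf v\to\mathbf v+\dot{\mathbf X}(t)$$

for arbitrary $\mathbf X(t)$, with $\rho$, $\psi_1$ and $\psi_2$ transforming as scalars. This symmetry is familiar from time-dependent density functional theory and from the effective theory of superfluids [8].

Each local term in $S_1$ is homogeneous in $W$ of half-integer degree. Rescaling $W$ by a constant in (8) shows that the term is proportional to the corresponding term in $\int W\langle\psi_1^2\rangle$. Since $W\langle\psi_1^2\rangle$ is a scalar, the Lagrangian density itself can be chosen invariant. The velocity can then occur only through its spatial derivatives and through $D_t=\partial_t+\mathbf v\cdot\nabla$.

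In a static state, a term with $b$ velocities consequently has at least $b$ gradients. Time reversal requires $b$ to be even. If $v\sim1/R$, the current is therefore absent at second order, which explains the cancellation in Ref. [3]. At fourth order it enters only through terms with two velocities and two gradients. The nonlocal energy depends on the flow at relative order $v^2/\Lambda^2$, which is a sixth-order effect.

We now list the invariants with two derivatives for a general time-dependent flow. The continuity equation gives $D_tW=-W\vartheta$, and $D_t\vartheta$ can be removed by integration by parts. There remain $(\nabla W)^2$, $\vartheta^2$, $\sigma_{ij}\sigma_{ij}$ and the square of the vorticity, each multiplied by a function of $W$. The first coefficient is fixed by a condensate at rest. The others are fixed by homogeneous flows.

### B. Homogeneous flows

Take $W=W(t)$ and let $\mathbf v$ be linear in $\mathbf r$. We expand the fields in plane waves that are normalized in a comoving volume and whose wavevectors satisfy $\dot k_i=-(\partial_iv_j)k_j$. Then $D$ acts as $d/dt$ on the amplitudes.

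Each mode is an oscillator with frequency $\epsilon=k\sqrt{k^2+W}$. Its instantaneous ground state is proportional to $e^{-Z\psi_1^2/2}$, with $Z=\sqrt{1+W/k^2}$. The time derivative of this state has a single component, of magnitude $\sqrt2\,|\dot Z|/4Z$, along the state with two quanta. Second-order adiabatic perturbation theory gives the Lagrangian

$$-\frac\epsilon2+\frac{1}{16\epsilon}\Big(\frac{\dot Z}{Z}\Big)^2,\qquad
\frac{\dot Z}{Z}=\frac{W}{k^2+W}\left(\hat k_i\sigma_{ij}\hat k_j-\frac\vartheta6\right).\tag{11}$$

The vorticity has dropped out. The angular average of the square of the last factor is $\frac2{15}\sigma_{ij}\sigma_{ij}+\frac1{36}\vartheta^2$. The remaining integral converges:

$$\int\frac{d^3k}{(2\pi)^3}\frac{W^2}{k(k^2+W)^{5/2}}=\frac{\Lambda}{6\pi^2}.$$

Multiplying these factors gives (4). In both ranges of validity, all that remains is to calculate the zero-point energy $E[\rho]$ at $\mathbf v=0$.

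## 4. Thomas-Fermi expansion

For $\mathbf v=0$, the squared mode frequencies $\epsilon_n^2$ are the eigenvalues of $H(H+W)$. Thus

$$E=\frac1{2\pi}\int_0^\infty dw\,\ell(w),\qquad \ell(w)={\rm Tr}\ln\left[w^2+H(H+W)\right].\tag{12}$$

We factor the operator as $H[K(H)+W]$, where $K(y)=y+w^2/y$. The gradient expansion of ${\rm Tr}\ln H$ contains only pure powers of the momentum, so it vanishes on analytic continuation. The other factor is the sum of a kinetic and a potential energy. We write its gradient expansion as

$$\begin{aligned}
\ell_{\rm loc}(w)&=-\int_0^\infty\frac{ds}{s}\,{\rm Tr}\,e^{-s[K(H)+W]}\\
&=-\int d^3r\int_0^\infty\frac{ds}{s}\,\frac{e^{-s(W+2w)}}{(4\pi s)^{3/2}}\,(h_0+h_2+h_4+\cdots).
\end{aligned}\tag{13}$$

Let $u=2sw$, $\lambda=1+1/u$ and $W_{ij}=\partial_i\partial_jW$. Appendices A and B give

$$h_0=1+u,\qquad h_2=-sU-\frac{3+4u}{36}s^2\nabla^2W,\tag{14}$$

$$\begin{aligned}
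h_4={}&\frac{1-\lambda}{2}s^2U^2+\frac{5\lambda-1}{12}s^2\nabla^2U+\frac{1+3\lambda}{12}s^3U\nabla^2W\\
&+\frac{-k_0s^3\nabla^4W+k_1s^4(\nabla^2W)^2+k_2s^4W_{ij}W_{ij}}{5760},
\end{aligned}\tag{15}$$

where

$$k_0=20+64u+\tfrac{316}{5}\lambda,\quad
k_1=20+\tfrac{448}{15}u-\tfrac{132}{5}\lambda,\quad
k_2=8+\tfrac{896}{15}u+\tfrac{536}{5}\lambda.\tag{16}$$

We integrate over $w$ first. The integrals of $e^{-u}$ and $ue^{-u}$ are both $1/2s$, so we may set $u=1$ in these terms. The $s$ integral then converts a power of $s$ into an energy density:

$$s^k\ \to\ -\frac{\Gamma(k-\frac52)}{32\pi^{5/2}}\,W^{5/2-k}.\tag{17}$$

From (14) we obtain

$$\frac1{\pi^2}\left(\frac{\Lambda^5}{30}+\frac{\Lambda^3U}{24}-\frac{7\Lambda\nabla^2W}{576}\right).$$

Since $\nabla^2W=2W(U+G)$ and $\int\Lambda^3U=-2\int\Lambda^3G$, this gives the first two terms of (5).

The $1/u$ terms in $h_4$ diverge logarithmically at $w=0$. For the moment we restrict the fourth-order term to $w>w_0$, with $w_0\ll W$. We use

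$$\int_{w_0}^\infty dw\,\frac{e^{-u}}{u}\simeq-\frac{\ln(2sw_0)+\gamma}{2s},$$

together with $\Gamma'/\Gamma=-\gamma-2\ln2$ at $\frac12$ and $\Gamma'/\Gamma=2-\gamma-2\ln2$ at $-\frac12$ and $\frac32$. Let $L=\ln(2W/w_0)$. The rule (17) then applies with $\lambda\to L-1$ for $k=2,4$ and $\lambda\to L+1$ for $k=3$. The fourth-order energy density is $\Lambda/16\pi^2$ times

$$\begin{aligned}
&\frac{2-L}{2}U^2+\frac{5L-6}{12}\nabla^2U-\frac{3L+4}{24}\frac{U\nabla^2W}{W}\\
&+\frac1{86400}\left[(1104+474L)\frac{\nabla^4W}{W}+(99L-286)\frac{(\nabla^2W)^2}{W^2}+(148-402L)\frac{W_{ij}W_{ij}}{W^2}\right].
\end{aligned}\tag{18}$$

To simplify this, let $I=\nabla^2W/W=2(U+G)$ and $J=(\nabla W)^2/W^2=4G$. Under $\int d^3r\,W^\nu$, integration by parts gives

$$\begin{aligned}
\nabla^2U&\to\nu UI+\nu(\nu-1)UJ,\\
\nabla^4W/W&\to(\nu-1)I^2+(\nu-1)(\nu-2)IJ,\\
W_{ij}W_{ij}/W^2&\to I^2+\tfrac32(\nu-2)IJ+\tfrac12(\nu-2)(\nu-3)J^2 .
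\end{aligned}$$

Let $x$ be the reduced form of a term at $\nu=\frac12$, and let $x'$ be its derivative with respect to $\nu$. The same term multiplied by $L$ reduces to $Lx+x'$. In the basis $(U^2,UG,G^2)$ we have:

| Term | $x$ | $x'$ |
|---|---|---|
| $U^2$ | $(1,0,0)$ | $0$ |
| $\nabla^2U$ | $(1,0,0)$ | $(2,2,0)$ |
| $U\nabla^2W/W$ | $(2,2,0)$ | $0$ |
| $\nabla^4W/W$ | $(-2,2,4)$ | $(4,-8,-12)$ |
| $(\nabla^2W)^2/W^2$ | $(4,8,4)$ | $0$ |
| $W_{ij}W_{ij}/W^2$ | $(4,-10,16)$ | $(0,12,-20)$ |

The two lines of (18) become

$$\left(1,\tfrac12,0\right)-L\left(\tfrac13,\tfrac14,0\right)
\quad\text{and}\quad
\left(-\tfrac1{100},-\tfrac{53}{450},\tfrac{37}{400}\right)-L\left(\tfrac1{40},-\tfrac1{15},\tfrac{23}{480}\right).$$

Adding them, we find that the frequencies above $w_0$ contribute

$$E_>=\frac1{16\pi^2}\int d^3r\,\Lambda\left(\mathcal B-\mathcal A\ln\frac{2W}{w_0}\right),\tag{19}$$

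with $\mathcal A$ and $\mathcal B$ given in (6). Unlike the logarithms at second order, this one survives in the hydrodynamic variables.

## 5. Phonon modes

Let $\Delta(w)$ be the exact $\ell(w)$ minus its local terms of orders zero and two. The part of (12) that is still missing is

$$E_<=\frac1{2\pi}\int_0^{w_0}dw\,\Delta(w).$$

We take $w_0=M\Lambda/R$ with $1\ll M\ll R/\xi$. In the following estimates $\Lambda$ is a typical value, and errors are measured relative to the fourth-order energy density $\Lambda/R^4$, up to logarithms.

For $w\ll W$, the propagator $1/[w^2+p^2(p^2+W)]$ has two momentum scales, $w/\Lambda$ and $\Lambda$. There are three regions to consider.

1. For $w>w_0$, the parameter of the gradient expansion is at most $(\Lambda/w_0R)^2$. The terms omitted from (19) are of relative order $M^{-2}$.
2. For $w<w_0$, momenta of order $\Lambda$ give local terms that are regular at $w=0$. Their contribution to $E_<$ is of relative order $w_0/W=M\xi/R$.
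3. For $w<w_0$ and momenta of order $w_0/\Lambda$ or less, we may replace $H+W$ by $W$. There are $M^3$ such modes per volume $R^3$, and each frequency changes by at most about $w_0(w_0/W)^2$. The relative error is at most of order $M^6(\xi/R)^2$.

With $M=(R/\xi)^{1/4}$, all three errors vanish as $\xi/R\to0$.

The operator $HW$ has the same spectrum as $\Lambda H\Lambda=-\nabla\cdot W\nabla=P$. Its heat trace has the expansion

$${\rm Tr}\,e^{-tP}\sim(4\pi t)^{-3/2}(A_0+A_1t+A_2t^2+\cdots),\qquad A_2=\int d^3r\,\Lambda\mathcal A,\tag{20}$$

where $A_n$ contains $2n$ gradients. The value of $A_2$ is derived independently in Appendix C. Let $\Theta(t)$ be the heat trace with the $A_0$ and $A_1$ terms removed. In $E_<$ we may then replace $\Delta$ by

$$\Delta_{\rm ph}(w)=-\int_0^\infty\frac{dt}{t}\,e^{-tw^2}\Theta(t),\tag{21}$$

which approaches $-A_2/(8\pi w)$ for $w\gg\Lambda/R$.

For $-1<\delta<0$, we multiply (21) by $w^\delta$ and integrate over $w$. The $t$ integral that remains is the Mellin transform that continues the sum in (7). The reflection formula for the gamma function gives

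$$\frac12\sum_n\Omega_n^{1+\delta}=\frac{(1+\delta)\cos(\pi\delta/2)}{2\pi}\int_0^\infty dw\,w^\delta\Delta_{\rm ph}(w).$$

We split the integral at $w_0$ and use the asymptotic form above $w_0$. As $\delta\to0$,

$$\frac12\sum_n\Omega_n\Big(\frac{\Omega_n}{\omega_*}\Big)^\delta\simeq E_<+\frac{A_2}{16\pi^2}\left(\frac1\delta+1+\ln\frac{w_0}{\omega_*}\right).$$

Comparing with (7), we obtain

$$E_<=E_{\rm ph}-\frac{A_2}{16\pi^2}\left(1+\ln\frac{w_0}{\omega_*}\right).\tag{22}$$

The cutoff $w_0$ cancels in the sum of (19) and (22). This completes the derivation of (5).

## 6. Hydrodynamic equations

Varying $\theta$ in (3) gives $\dot\rho+\nabla\cdot\mathbf j=0$, where the current agrees with (10):

$$j_i=\rho v_i+\frac1{\pi^2}\,\partial_k\left[\Lambda\left(\frac{\sigma_{ik}}{180}+\frac{\vartheta\,\delta_{ik}}{864}\right)\right].\tag{23}$$

Thus $\mathbf j/\rho$ need not be irrotational, although $\mathbf v$ is. Varying $\rho$ gives

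$$\mu-\dot\theta=V+\frac W2-U+\frac{\mathbf v^2}{4}+\frac{g\Lambda}{\pi^2}\left[\frac W{12}+\frac{17}{576}(2U+G)\right]-\frac{\mathcal K}{2\rho}+\mu_4,\tag{24}$$

where

$$\mu_4=\frac{g}{32\pi^2\Lambda}\Big[f-2\mathcal A-Uf_U-2Gf_G+\nabla^2f_U-2\nabla\cdot(f_G\nabla\ln\Lambda)\Big]+\frac{\delta E_{\rm ph}}{\delta\rho}.\tag{25}$$

The subscripts on $f$ denote partial derivatives. For a static state we set $\dot\theta=0$, and for a time-dependent state we omit $\mu_4$.

The term in square brackets in (24) is the correction of Ref. [3]. In a flow with $v\sim\Lambda$, the term $\mathcal K$ is of the same order as its gradient part, even if the flow is static.

We illustrate these equations with two properties of the uniform gas, for which expansions of this kind go back to Refs. [7]. The first is the static susceptibility, defined by $\delta\rho=-\chi(q)\,\delta V$. For a modulation $\delta W$ with wavevector $\mathbf q$, the quadratic term in ${\rm Tr}\ln(w^2+P)$ per unit volume is

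$$-\frac{\overline{\delta W^2}}{2W^2}\int\frac{d^3k}{(2\pi)^3}\frac{(\mathbf k\cdot\mathbf k')^2}{(k^2+\kappa^2)(k'^2+\kappa^2)},\qquad \mathbf k'=\mathbf k+\mathbf q,\quad\kappa=\frac w\Lambda .$$

After its $q^0$ and $q^2$ terms are removed, the integral is

$$\frac1{16\pi}\left[\frac{(2\kappa^2+q^2)^2}{q}\arctan\frac q{2\kappa}-2\kappa^3-\frac{11}6\kappa q^2\right].$$

The integral of the bracket over $0<\kappa<\kappa_0$, with $\kappa_0\gg q$, is $q^4\left[\frac{43}{120}\ln(2\kappa_0/q)+\frac{809}{1800}\right]$. This determines $E_<$. Adding (19) and the lower orders, we find

$$\chi^{-1}=\frac g2+\frac{q^2}{2\rho}+\frac{g^2\Lambda}{\pi^2}\left[\frac18-\frac{17}{576}\frac{q^2}{\Lambda^2}+\left(\frac{973}{57600}-\frac{43}{3840}\ln\frac{4\Lambda}{q}\right)\frac{q^4}{\Lambda^4}+\cdots\right].\tag{26}$$

Local gradient terms contribute only polynomials in $q^2$ to $\chi^{-1}$. The term $q^4\ln q$ therefore shows that the equation of Ref. [3] has no purely local extension to fourth order.

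The second example is the dispersion relation. For a plane wave, $\mathcal K=7\Lambda(\nabla^2\theta)^2/(1440\pi^2)$. The linearized equations give $\omega^2=2[\rho q^2-7\Lambda q^4/(1440\pi^2)]\chi^{-1}$, or

$$\omega^2=\left(1+\frac{g\Lambda}{4\pi^2}\right)\Lambda^2q^2+\left(1-\frac{23\,g\Lambda}{360\pi^2}\right)q^4+\cdots.\tag{27}$$

The first term is Beliaev's sound velocity [7]. Using the static gradient term alone would give the incorrect coefficient $17/288$ in place of $23/360$.

## 7. Nonzero temperature

Gradient corrections for the thermal cloud have been studied in the Hartree-Fock approximation [10]. Because (13) holds at each frequency, it gives the corrections for the full Bogoliubov spectrum. We take $T$ of order $W$, which is far below the transition temperature.

At fixed particle number and $\mathbf v=0$, the energy $E[\rho]$ is replaced by $F=T\sum_n'\ln[2\sinh(\epsilon_n/2T)]$, where the prime omits the zero mode. The product formula for $\sinh$ turns this into a sum over the frequencies $w_l=2\pi T|l|$. The terms with $l\ne0$ are local, because $w_l\gg\Lambda/R$.

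For $l=0$, we take $w\to0$ in $\det(H+W)\det[H+w^2(H+W)^{-1}]$ and obtain

$$\prod_n{}'\epsilon_n^2=\det(H+W)\;\det{}'H\;\langle\varphi|(H+W)^{-1}|\varphi\rangle .$$

Here $\varphi\propto\Lambda$ is the normalized zero mode of $H$. Up to relative corrections of order $\xi^2/R^2$, the last factor is $1/\overline W$, where $\overline W$ is the spatial average of $W$. The expansion of ${\rm Tr}\ln(H+W)$ is (13) with $u$ and $\lambda$ both replaced by zero (Appendix B). With this convention for $\ell_{\rm loc}(0)$, the free energy through fourth order is

$$F[\rho]=\frac T2\sum_{l=-\infty}^\infty\ell_{\rm loc}(w_l)+\frac T2\ln\frac{T^2\det{}'H}{\overline W}.\tag{28}$$

The determinant and the sum are defined by analytic continuation. The last term has density of order $T/R^3$, so nonlocality now begins at third order.

A current adds one term at second order. It follows from shifting $w\to w+i\mathbf v\cdot\mathbf p$ in the homogeneous determinant. With $Q=\sqrt{W+2w}$, we use

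$$\int\frac{d^3p}{(2\pi)^3}\,p^2\ln(w^2+\epsilon^2)=\frac{Q^5-5wQ^3+5w^2Q}{10\pi}$$

and apply $-\frac16\mathbf v^2\partial_w^2$. Together with (14), this gives the density of $\ell_{\rm loc}$ through second order:

$$-\frac{(W-w)Q}{6\pi}-\frac{QU}{4\pi}+\left(\frac1{96\pi Q}+\frac{w}{72\pi Q^3}\right)\nabla^2W+\frac{\mathbf v^2}{12\pi}\frac{\partial}{\partial w}\left(wQ-\frac{w^2}{Q}\right).\tag{29}$$

The last term integrates to zero at $T=0$, in agreement with Section 3. Its frequency sum does not vanish. At low temperature, the Euler-Maclaurin formula gives the free energy density $-\pi^2T^4\mathbf v^2/(45\Lambda^5)$, which is Landau's normal-fluid term. The cancellation in Ref. [3] is thus special to zero temperature, where no thermal gas selects a rest frame.

## 8. Conclusions

We have obtained the semiclassical hydrodynamic equations through fourth order for static condensates and through second order for time-dependent ones. At fourth order and zero temperature, all the nonlocality resides in the spectrum of one scalar wave operator. The remaining effects of the Bogoliubov modes are given by the coefficients in (4)–(6).

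These results are asymptotic expansions of the one-loop theory, with remainders estimated by power counting. Two-loop corrections to the equation of state form a separate series, and they exceed the fourth-order terms unless $\sqrt{\rho a^3}\lesssim(\xi/R)^4$. Trap edges and vortex cores support modes of their own, whose effects can compete with the fourth-order terms. For such states, our formulas give the bulk contribution only. Matching to those regions remains open, as does the fourth-order correction for time-dependent flows.

## Appendix A. Diagrams

We expand the trace in (13) using the phase-space path integral over periodic paths with the constant mode separated. This is the string-inspired form of the graphical calculus for Weyl symbols [11].

First set $U=0$, so that the symbol is $K(p^2)+W(\mathbf r)$. Subscripts on $K$ denote derivatives with respect to $\mathbf p$. The constant mode has weight $e^{-s(K+W)}d^3r\,d^3p/(2\pi)^3$. The vertices are derivatives of $-sK$ and $-sW$, each integrated over a time in $[0,1]$.

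A line joins a $K$ vertex to a $W$ vertex and carries the factor $i\,b(t-t')$, where $b$ is the periodic extension of $\frac12-t$. Since $b$ has zero mean, any diagram with a one-line vertex vanishes. We need $\int b^2=\frac1{12}$ and $\int b^4=\frac1{80}$. A ring of four lines gives $\sum_{n\ne0}(2\pi n)^{-4}=\frac1{720}$.

There are six diagrams with at most four lines. They are the double line, the quadruple line, two double lines sharing a vertex of either type, the ring, and two disconnected double lines. Their symmetry factors are $\frac12$, $\frac1{24}$, $\frac18$, $\frac18$, $\frac14$ and $\frac18$. The weight is therefore multiplied by

$$\begin{aligned}
1&-\frac{s^2}{24}K_{ij}W_{ij}+\frac{s^2}{1920}K_{ijkl}W_{ijkl}
-\frac{s^3}{1152}\left(K_{ijkl}W_{ij}W_{kl}+K_{ij}K_{kl}W_{ijkl}\right)\\
&+\frac{s^4}{2880}K_{ij}W_{jk}K_{kl}W_{li}+\frac{s^4}{1152}(K_{ij}W_{ij})^2 .
\end{aligned}\tag{A1}$$

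Now restore $U$, which counts as two gradients. Let $y=p^2$ and $z=w^2/y^2$. Through fourth order, the Weyl symbol of $K(H)$ is

$$\begin{aligned}
&K(y+U)-\tfrac14K''\nabla^2U-\tfrac16K'''p_ip_jU_{ij}\\
&\qquad=K(y)+(1-z)U+\frac zy\left(U^2-\tfrac12\nabla^2U+\hat p_i\hat p_jU_{ij}\right).
\end{aligned}$$

Inserting this into the exponential and into the double-line diagram adds to (A1) the terms

$$\begin{aligned}
&-s(1-z)U-s\frac zy\left(U^2-\tfrac12\nabla^2U+\hat p_i\hat p_jU_{ij}\right)+\frac{s^2}2(1-z)^2U^2\\
&+\frac{s^3}{24}(1-z)UK_{ij}W_{ij}-\frac{s^2}{24}\left\{(1-z)K_{ij}U_{ij}-Uz_{ij}W_{ij}\right\},
\end{aligned}\tag{A2}$$

where $z_{ij}=\partial^2z/\partial p_i\partial p_j$.

## Appendix B. Integrals

Define the bracket $[X]$ by

$$\int\frac{d^3p}{(2\pi)^3}\,X\,e^{-sK}=\frac{e^{-u}}{(4\pi s)^{3/2}}\,[X].$$

Differentiating $\int_0^\infty dp\,e^{-\alpha p^2-\beta/p^2}=\sqrt{\pi/4\alpha}\;e^{-2\sqrt{\alpha\beta}}$ with respect to its parameters gives

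$$[1]=1+u,\qquad[z]=u,\qquad[z^2]=3\lambda+u,\qquad[z/y]=2s\lambda.\tag{B1}$$

For the operator $H+W$ we have $z=0$, which corresponds to replacing both $u$ and $\lambda$ by zero.

The derivatives we need are

$$K_{ij}=2(1-z)\delta_{ij}+8z\hat p_i\hat p_j,\qquad K_{iijj}=24z/y,\qquad z_{ii}=12z/y .$$

Let $\Sigma_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Averaging over angles gives

$$\begin{gathered}
{}[K_{ij}]=(2+\tfrac83u)\delta_{ij},\qquad[(1-z)K_{ij}]=2(1-\lambda)\delta_{ij},\\
[(1-z)^2]=1+3\lambda,\qquad[z_{ij}]=8s\lambda\,\delta_{ij},\\
[K_{ij}K_{kl}]=c_1\delta_{ij}\delta_{kl}+c_2\Sigma_{ijkl},\qquad[K_{ijkl}]=sc_3\Sigma_{ijkl},
\end{gathered}\tag{B2}$$

where $c_1=4-20\lambda$, $c_2=\frac{64}{15}(3\lambda+u)$ and $c_3=\frac{16}5\lambda$. Substitution into (A1) and (A2) gives (14) and (15), with

$$k_0=5c_1+15c_2-9c_3,\qquad k_1=5c_1+7c_2-5c_3,\qquad k_2=2c_1+14c_2-10c_3 .$$

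These are the values in (16).

## Appendix C. Checks on the coefficients

**The logarithm.** For an operator $-\Delta+\mathcal V$ on a closed manifold with scalar curvature $\mathcal R$, the heat coefficient $A_2$ is the integral of [12]

$$\tfrac12(\mathcal R/6-\mathcal V)^2+\tfrac1{180}\left(|{\rm Riem}|^2-|{\rm Ric}|^2\right).$$

In three dimensions, the second term is $\frac1{60}$ times the square of the traceless Ricci tensor.

The operator $\Lambda^{3/2}P\Lambda^{-3/2}$ has this form, with metric $\delta_{ij}/W$, curvature $\mathcal R=W(4U-6G)$ and potential $\mathcal V=W(\frac32U-\frac34G)$. The traceless Ricci tensor is the traceless part of $\Lambda_{ij}/\Lambda$. Integration by parts gives $\int\Lambda_{ij}\Lambda_{ij}/\Lambda=\int\Lambda(U^2-\frac32UG+G^2)$. Hence

$$A_2=\int d^3r\,\Lambda\left[\tfrac12\left(\tfrac56U+\tfrac14G\right)^2+\tfrac1{60}\left(\tfrac23U^2-\tfrac32UG+G^2\right)\right]=\int d^3r\,\Lambda\mathcal A .$$

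This establishes (20) and confirms all three logarithmic coefficients in (19).

**The frequency dependence.** Treat $U$ and $W$ as independent and set $U=0$. For constant $W$, the kernel of $(K+W)^{-1}$ is

$$\mathcal G(r)=\frac{\alpha^2e^{-\alpha r}-\beta^2e^{-\beta r}}{4\pi r(\alpha^2-\beta^2)},\qquad\alpha\beta=w,\quad\alpha+\beta=Q .$$

In ordinary perturbation theory, the coefficient of $(\nabla^2\delta W)^2$ in the density of $\ell$ is

$$-\frac1{240}\int d^3r\,r^4\mathcal G^2=-\frac1{1280\pi}\left(\frac1{wQ^3}+\frac4{Q^5}+\frac{16w}{Q^7}\right).$$

Equation (13) gives the same function of $w$, since $k_0+k_1+k_2=144/u+192+768u/5$.
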